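\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate,hyperref}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bB}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\kk}{\mathrm k}
\newcommand{\vol}{\mathrm v}
\newcommand{\meas}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\MCP}{\mathrm{MCP}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\di}{\mathop{}\!\mathrm d}

\title{Totally branching strong Kato limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
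On every closed manifold of dimension $n\ge4$ we construct a non-collapsed strong Kato limit in which every geodesic branches, and in which countably many arcs contain the interiors of all geodesics. No fully supported measure makes it a $\CD(K,\infty)$ or an $\MCP(K,N)$ space, and it is not a limit of manifolds of any dimension with a Petersen--Wei bound. The condition $n\ge4$ is sharp: in a non-collapsed strong Kato limit of dimension two or three, almost every point is interior to a geodesic that does not branch.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine in which dimensions branching can affect all the geodesics of a non-collapsed strong Kato limit.

Let $(M^n,g)$ be a complete Riemannian manifold, $\Delta_g\ge0$ its Laplacian, and $\Ric_-$ the least non-negative function such that $\Ric\ge-\Ric_-\,g$. Its Kato constant is
\[
\kk_t(M,g)=\sup_{x\in M}\int_0^t\big(e^{-s\Delta_g}\Ric_-\big)(x)\di s .
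\]
An $n$-dimensional \emph{non-collapsed strong Kato limit} is a pointed Gromov--Hausdorff limit of complete manifolds $(M^n_\ell,g_\ell,o_\ell)$ for which there are $T>0$ and a non-decreasing function $f$ with
\[
\kk_t(M_\ell,g_\ell)\le f(t)\ \text{ on }(0,T],\qquad \int_0^T\frac{f(t)}t\di t<\infty,\qquad \inf_\ell\vol_{g_\ell}\big(B(o_\ell,\sqrt T)\big)>0 .
\]

G.~Carron, I.~Mondello and D.~Tewodrose extended much of the Cheeger--Colding theory to these spaces, and showed that they are bi-Lipschitz to finite-dimensional $\RCD$ spaces \cite{CMT1,CMT2,CMT3}. The latter are non-branching, by the work of Q.~Deng \cite{Deng}. In contrast, it is proved in \cite[Theorem A]{CMT4} that the double of the exterior of a planar disk is a branching non-collapsed strong Kato limit, whose Hausdorff measure satisfies neither $\CD(K,\infty)$ nor $\MCP(K,N)$. By \cite[Theorem B]{CMT4}, a compact variant is not a limit of surfaces with a small $L^p$ curvature bound in the sense of P.~Petersen and G.~Wei \cite{PW}.

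These examples are smooth outside one circle, and only the geodesics that meet this circle can branch. One may therefore ask whether branching is always exceptional, and whether a weak form of measure contraction survives on most of the space. We show that the answer depends on the dimension.

Throughout, geodesics are minimizing, non-constant and of constant speed. A geodesic $\gamma$ \emph{branches} if some geodesic $\beta$, defined on a subinterval $[a,b]$, agrees with $\gamma$ on $[a,c]$ for some $c>a$ and satisfies $\beta(b)\ne\gamma(b)$. A space is \emph{totally branching} if all its geodesics branch. Its \emph{geodesic frame} is the union of all geodesics with their endpoints removed.

\begin{theo}\label{A}
Let $(M^n,g_0)$ be a closed Riemannian manifold with $n\ge4$. There is a H\"older continuous function $u$, of arbitrarily small uniform norm, such that $X=(M,e^{2u}g_0)$ is a non-collapsed strong Kato limit with $f(t)=Ct^{1/25}$, and the following hold.
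\begin{enumerate}[(i)]
\item For each $\eps>0$ there are finitely many geodesics such that any geodesic, once shortened by $\eps$ at both ends, is contained in one of them. In particular, the geodesic frame has Hausdorff dimension one.
\item $X$ is totally branching, and $(X,\cH^n)$ is essentially branching.
\item For no fully supported Radon measure $\meas$ does $(X,\meas)$ satisfy $\CD(K,\infty)$ or $\MCP(K,N)$, whatever $K\in\R$ and $N\in[1,\infty)$.
\end{enumerate}
\end{theo}

Property (i) is modelled on random geometry. The frame was introduced for the Brownian map by O.~Angel, B.~Kolesnik and G.~Miermont \cite{AKM}, and J.~Miller and W.~Qian \cite{MQ} proved that it is one-dimensional there. Here this happens for a continuous Riemannian metric. It also rules out $L^p$ approximations of every dimension, collapsing or not. In the next statement, $\epsilon(N,p)$ and the model volume $\mathbb V_{N,\kappa}$ are those of \cite[Section 4.1]{CMT4}.

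\begin{theo}\label{B}
Let $N\ge2$, $p>N/2$, $\kappa\ge0$ and $D>0$. The space $X$ of Theorem \ref{A} is not a Gromov--Hausdorff limit of closed $N$-manifolds of diameter at most $D$ that satisfy
\begin{equation}\label{Lp}
D^2\Big(\fint\big(\Ric+(N-1)\kappa^2g\big)_-^p\di\vol\Big)^{1/p}\le\epsilon(N,p)\Big(\frac{D^N}{\mathbb V_{N,\kappa}(D)}\Big)^{1/p}.
\end{equation}
\end{theo}

Our last result shows that no such example exists in lower dimensions, whether conformal to a smooth metric or not.

\begin{theo}\label{C}
In a non-collapsed strong Kato limit of dimension $n\in\{2,3\}$, $\cH^n$-almost every point is the midpoint of a geodesic that does not branch.
\end{theo}

Thus \emph{totally branching non-collapsed strong Kato limits exist in dimension $n$ if and only if $n\ge4$}, and the same is true of limits with a negligible frame. We have not optimized the exponent $1/25$. We do not know whether Theorem \ref{C} holds for $n=3$ when $f$ is only assumed to tend to zero.

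One scaling explains both sides. Lower the conformal factor by $h$ in a tube of length $a$ and radius $\rho$. This creates a shortcut that saves a length $ah$, at the price of a total curvature $ah\rho^{n-3}$. For $n\ge4$ thin shortcuts are almost free, so we can put them near every point and in every direction. Each one traps geodesics, as the singular circle of \cite{CMT4} does. For $n=3$ we prove that the length saved is always bounded by the curvature spent.

Section \ref{S2} builds the conformal perturbations. Sections \ref{S3}, \ref{S4} and \ref{S5} prove Theorems \ref{A}, \ref{B} and \ref{C}. The last section is independent of the others.

\section{Conformal perturbations that trap geodesics}\label{S2}

In this section $(M^n,g_0)$ is closed and $n\ge4$.

\subsection{The Kato constant of a conformal metric}
With all objects referring to $g_0$, set, for smooth $u$,
\[
\|V\|_*=\sup_{x,\,r>0}r^{2-n-\frac2{25}}\int_{B(x,r)}|V|\di\vol,\qquad
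N_0(u)=\|u\|_\infty+\|\nabla^2u\|_*+\big\||du|^2\big\|_*^{1/2}.
\]
For continuous $u$, let $N(u)$ be the infimum of $\liminf N_0(u_j)$ over all smooth sequences $u_j$ converging uniformly to $u$. This functional is countably subadditive.

\begin{lem}\label{kato}
If $N(u)<1$, then $u$ is H\"older continuous and $(M,e^{2u}g_0)$ is a non-collapsed strong Kato limit with $f(t)=Ct^{1/25}$.
\end{lem}

\begin{proof}
Take smooth $u_j\to u$ with $N_0(u_j)\le1$. They are uniformly H\"older by Morrey's lemma. The metrics $e^{2u_j}g_0$ are uniformly bi-Lipschitz to $g_0$. Hence they do not collapse, and for $t\le1$ their heat kernels are at most $Ct^{-n/2}e^{-d^2/Ct}$ \cite{SC}. Moreover $\Ric_-\le C(1+|\nabla^2u_j|+|du_j|^2)$, so $\|\Ric_-\|_*\le C$. Summing over dyadic annuli gives $e^{-t\Delta}\Ric_-\le Ct^{-1+1/25}$.
\end{proof}

\subsection{Traps}
A square-root valley captures geodesics in finite time.

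\begin{lem}\label{trap}
Let $g$ be a continuous Riemannian metric, $\sigma$ a $g$-geodesic of length $2a$, $s=d_g(\cdot,\sigma)$, and $0<\rho\le a$. Let $\Omega\colon M\to[0,1]$ be continuous, vanish on $\sigma$, and satisfy $\Omega\ge\lambda\sqrt{\min(s,\rho)}$ on $\{s\le10a\}$, with $\lambda>0$. Let $\gamma\colon[0,L]\to M$ be a unit speed geodesic of $e^{2\Omega}g$ with endpoints in $\{s\le r\}$, where $0\le r\le\rho$. Then $\gamma(t)\in\sigma$ whenever $\min(t,L-t)>64\sqrt r/\lambda$.
\end{lem}

\begin{proof}
Compare $\gamma$ with the path that goes to $\sigma$, follows it, and comes back. We get $L\le2a+6r$, so $\gamma$ stays in $\{s\le10a\}$. We also get $L\le\operatorname{length}_g(\gamma)+8r$. Since $1-e^{-\Omega}\ge\Omega/2$, this gives
\[
\int_0^L\Omega(\gamma(t))\di t\le16r .
\]
If $r=0$, then $\gamma\subset\sigma$. Otherwise $\gamma$ spends a time at most $32\sqrt r/\lambda$ in $\{s>r/4\}$. Removing at most this length from each end, we may replace $r$ by $r/4$. Iterating, we remove at most $64\sqrt r/\lambda$ from each end and reach the case $r=0$.
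\end{proof}

\subsection{Networks}
A \emph{network} is a triple $(g,\Sigma,\omega)$ of the following kind. The set $\Sigma$ is a finite union of disjoint compact smooth arcs. The metric $g$ is continuous, conformal to $g_0$, and smooth off $\Sigma$. The function $\omega\colon M\to[0,1]$ is continuous, and positive off $\Sigma$. Finally, there are $r_*,A>0$ such that every metric in
\[
\cU=\{e^{2w}g:\ w\text{ continuous},\ |w|\le\omega\}
\]
has this property:
\begin{itemize}
\item[(T)] if both endpoints of a unit speed geodesic $\gamma\colon[0,L]\to M$ lie within $g_0$-distance $r\in[0,r_*]$ of the same component $\sigma$ of $\Sigma$, then $\gamma(t)\in\sigma$ whenever $\min(t,L-t)>A\sqrt r$.
\end{itemize}
An \emph{$\eps$-refinement} is a network $(e^{2u}g,\Sigma',\omega')$ such that $N(u)\le\eps$ and whose class $\cU'$ is contained in $\cU$. We may always replace $\omega'$ by its minimum with a small positive constant.

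\begin{prop}\label{hubs}
Given a network and $\ell,\eps>0$, there are an $\eps$-refinement and a finite set $F$ which meets every geodesic of length $\ell$ of every metric in $\cU'$.
\end{prop}

\begin{proof}
Fix $r\le r_*$ so small that $A\sqrt r<\ell/4$ and that the $r$-neighbourhoods of the components of $\Sigma$ are disjoint. Then fix $\ell'\ll\min(r,\ell)$, much smaller than the injectivity radius of $g$ on $Q=\{d_{g_0}(\cdot,\Sigma)\ge r/2\}$. Below, $c,C>0$ may depend on all these data, but not on the small parameter $h$. Put
\[
a=h^4,\qquad\rho=h^{12}=a^3 .
\]

\textbf{Step 1.} We place the new arcs. Take a maximal $h^3$-separated subset of $Q$ for $g$. The ball of radius $h^3/4$ around each of its points contains $ch^{-n}$ points that are $100a$-separated, while $Ch^{1-n}$ directions suffice to be $h$-dense in the unit sphere. We can therefore find $g$-geodesics $\sigma_i$ of length $2a$, with $100a$-separated midpoints, such that for each unit vector $\xi$ based in $Q$, some $\sigma_i$ passes within $Ch^3$ of the base point at an angle at most $Ch$ with $\xi$.

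Let $s_i=d_g(\cdot,\sigma_i)$. Let $D_i$ be a regularized distance \cite[Chapter VI]{Stein}, so that near $\sigma_i$ we have $s_i\le D_i\le Cs_i$ and $|\nabla^jD_i|\le Cs_i^{1-j}$ for $j=1,2$. Let $\Phi\colon[0,\infty)\to[0,1]$ be non-increasing, smooth on $(0,\infty)$, equal to $1-\sqrt t$ near $0$ and to $0$ on $[1,\infty)$. Set
\[
u=-h\sum_i\Phi(D_i/\rho),\quad g'=e^{2u}g,\quad \Sigma'=\Sigma\cup\bigcup_i\sigma_i,\quad \omega'=\tfrac12\min(\omega,h+u).
\]
For small $h$ we have $|u|\le\omega/2$, hence $\cU'\subset\cU$. If $|w|\le\omega'$, then Lemma \ref{trap} applies to each $\sigma_i$ with $\Omega=h+u+w$ and $\lambda=ch/\sqrt\rho$. So $(g',\Sigma',\omega')$ is a network.

\textbf{Step 2.} We estimate $N(u)$. In the tube $\{s_i\le\rho\}$,
\[
|\nabla^2u|+|du|^2\le Ch\rho^{-1/2}s_i^{-3/2}.
\]
The same bound holds for the smooth approximations of $u$ obtained by flattening $\Phi$ near $0$. Integrate it over a ball of radius $R$ and divide by $R^{n-2}$. The result is at most
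\[
Ch(R/\rho)^{1/2}\ \ (R\le\rho),\qquad Ch(\rho/R)^{n-3}\ \ (\rho\le R\le a),\qquad Ch\,a^{2n-8}R^2\ \ (R\ge a).
\]
The last bound holds because the ball meets at most $C(R/a)^n$ tubes, each contributing $Cha\rho^{n-3}$. As $n\ge4$, all three bounds are at most $Ch(R/\rho)^{2/25}=Ch^{1/25}R^{2/25}$. Thus $N(u)\le\eps$ for small $h$.

\textbf{Step 3.} We show that every $g'$-geodesic of length $\ell$ contains an arc of $\Sigma'$ of length $\tau=ch^8$. If it stays within $r$ of $\Sigma$, this follows from (T). Otherwise it contains a geodesic $\gamma$ of length $\ell'$ joining points $p,q$ with $d_{g_0}(p,\Sigma)\ge r$.

The $g$-geodesic from $p$ to $q$ lies in $Q$. Choose $\sigma_i$ as in Step 1 for its tangent vector at the midpoint. In Fermi coordinates along this geodesic, the ends of $\sigma_i$ are within $Ch^3$ of the axis, and their axial coordinates differ by at least $2a(1-Ch^2)$. Hence some path from $p$ to $q$ contains $\sigma_i$ and has $g$-length at most $d_g(p,q)+Ch^6$. It follows that
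\[
\ell'\le d_g(p,q)+Ch^6-2a(1-e^{-h})\le d_g(p,q)-ah .
\]
On the other hand, if $\gamma$ spends a time $m$ in the tubes, then $d_g(p,q)\le\ell'+(e^h-1)m$. So $m\ge a/2$. Since $\gamma$ meets at most $C/a$ tubes, it visits one of them at two times that are $ca^2=ch^8$ apart. By Lemma \ref{trap}, between these times it lies on the core of that tube, except for two end arcs of length at most $C\rho/h=Ch^{11}$. This proves the claim.

\textbf{Step 4.} Decrease $\omega'$, keeping the constants in (T). By the Arzel\`a--Ascoli theorem, the geodesics of length $\ell$ of metrics in $\cU'$ are then as close as we wish to $g'$-geodesics of length $\ell$. By Step 3 and (T), each contains an arc of $\Sigma'$ of length $\tau/2$. Any sufficiently dense finite subset $F$ of $\Sigma'$ will do.
\end{proof}

\begin{prop}\label{unique}
Given a network, distinct points $p,q$ and $\eps>0$, there is an $\eps$-refinement such that, for each metric in $\cU'$, any two geodesics $[0,1]\to M$ from $p$ to $q$ are uniformly $\eps$-close.
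\end{prop}

\begin{proof}
Let $\gamma$ be a $g$-geodesic from $p$ to $q$. It is the only one contained in $\gamma\cup\Sigma$. Indeed, an excursion of another one away from $\gamma$ would be a subarc of a component of $\Sigma$ with both ends on $\gamma$, and (T) with $r=0$ puts this subarc inside $\gamma$. By compactness, $\gamma\cup\Sigma$ has a closed neighbourhood $W$ such that all $g$-geodesics from $p$ to $q$ lying in $W$ are $\eps/4$-close to $\gamma$.

Take a smooth $u\ge0$ with zero set $W$, so small that $N(u)\le\eps$ and $u\le\omega/2$. The geodesics of $e^{2u}g$ from $p$ to $q$ are exactly the $g$-geodesics lying in $W$. By the Arzel\`a--Ascoli theorem, $(e^{2u}g,\Sigma,\min(\omega/2,\eps'))$ has the required property for small $\eps'$.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{S3}

\subsection{The example and its geodesic frame}
Start from the network $(g_0,\emptyset,1)$. At stage $k$, apply Proposition \ref{hubs} with $\ell=1/k$ to get a finite set $F_k$. Then apply Proposition \ref{unique}, with $\eps\le1/k$, to each pair of points of $F_1\cup\dots\cup F_k$. Choose all the numbers $\eps$ so that their sum is small. The perturbations then add up to a function $u$ with $N(u)$ small, and Lemma \ref{kato} applies to $X=(M,e^{2u}g_0)$.

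The successive classes $\cU$ are nested and closed, so $e^{2u}g_0$ belongs to all of them. Call the points of $\bigcup_kF_k$ \emph{hubs}. Then:
\begin{itemize}
\item every geodesic of $X$ of length $1/k$ meets $F_k$;
\item any two hubs $p\neq q$ are joined by a unique geodesic $[p,q]$.
\end{itemize}
If $1/k\le\eps$, a geodesic shortened by $\eps$ at both ends lies in $[p,q]$ for some $p,q\in F_k$. This proves (i).

\subsection{The example is totally branching}

\begin{lem}\label{conf}
Let $p,q$ be hubs and $J$ a compact arc in the interior of $[p,q]$. Every geodesic whose endpoints are close enough to $p$ and $q$ contains $J$.
\end{lem}

\begin{proof}
By uniqueness, such a geodesic is uniformly close to $[p,q]$. For a fixed large $k$, it meets $F_k$ both before and after passing near $J$. Since $F_k$ is finite, these two points lie on $[p,q]$. The subarc of $[p,q]$ between them is the only geodesic joining them.
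\end{proof}

\begin{proof}[Proof of (ii)]
Given a geodesic $\gamma$, pick two hubs $p\ne q$ in its interior. Small punctured neighbourhoods of $q$ are connected, and $d(p,\cdot)-d(p,q)$ changes sign in them. So there are points $y\ne q$, arbitrarily close to $q$, with $d(p,y)=d(p,q)$. By Lemma \ref{conf}, a geodesic from $p$ to $y$ passes through the midpoint $z$ of $[p,q]$. It agrees with $\gamma$ from $p$ to $z$, so $\gamma$ branches.

Next, let $\mu_0,\mu_1$ be the normalized restrictions of $\cH^n$ to small balls around $p$ and $q$. For $x,y$ in these balls, $d(x,y)=d(x,z)+d(z,y)$. Couple the laws of $\alpha=d(x,z)$ and $\alpha'=d(z,y)$ optimally for the cost $(\alpha+\alpha')^2$, and take $x,y$ conditionally independent given $(\alpha,\alpha')$. Concatenating measurably chosen geodesics from $x$ to $z$ and from $z$ to $y$ gives an optimal geodesic plan. By the coarea formula, the conditional law of $y$ has no atom. Hence every set of full measure contains two geodesics with the same $x$ and $\alpha'$ but different $y$. The plan is not concentrated on a non-branching set, which means that $(X,\cH^n)$ is essentially branching.
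\end{proof}

\subsection{The example is neither CD nor MCP}

\begin{lem}\label{porous}
The geodesic frame of $X$ is negligible for every doubling measure on $X$.
\end{lem}

\begin{proof}
The part of a geodesic inside a ball of radius $r$ has an $\eps r$-neighbourhood of volume at most $C\eps^{n-1}r^n$. So this ball contains a ball of radius $cr$ missing the geodesic. By Lebesgue's density theorem, geodesics are negligible for doubling measures. Now use (i).
\end{proof}

\begin{proof}[Proof of (iii)]
Under $\MCP(K,N)$, the measure $\meas$ is doubling and gives positive mass to the set of midpoints of geodesics issued from a point \cite{Ohta}. This contradicts Lemma \ref{porous}.

Assume $\CD(K,\infty)$. Let $p,q,J$ be as in Lemma \ref{conf}, and transport the normalized restrictions of $\meas$ to small balls around $p$ and $q$. At a suitable time, the interpolating measure is concentrated on $J$ and has finite entropy. So $\meas(J)>0$ for all such arcs. As $[p,q]$ contains every geodesic between two of its points, the restriction of $\meas$ to it is a fully supported $\CD(K,\infty)$ measure on an interval. It therefore has a positive continuous density in the interior (apply \cite[Theorems 9.4.10 and 9.4.11]{AGS} after multiplying by $e^{Kt^2/2}$).

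By (i) and (ii), there are unit speed geodesics $\gamma_1,\gamma_2\colon[-\eps,\eps]\to X$, each interior to a geodesic between hubs, which agree on $[-\eps,0]$ and separate at time $0$. By uniqueness they do not meet again. The densities of $\meas$ along them have the same value $\theta>0$ at $0$. Let $\mu_0$ be uniform on $\gamma_1([-5s,-4s])$, and let $\mu_1$ be uniform on $\gamma_1([s,2s])\cup\gamma_2([s,2s])$. Their only Wasserstein midpoint $\mu_{1/2}$ is uniform on $\gamma_1([-2s,-s])$. As $s\to0$, the entropies of $\mu_0$ and $\mu_{1/2}$ are $-\log(\theta s)+o(1)$, while that of $\mu_1$ is $-\log(2\theta s)+o(1)$. Since $W_2(\mu_0,\mu_1)=6s$, this violates $K$-convexity.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{S4}

Suppose that manifolds $M_\ell^N$ as in the statement converge to $X$. By \cite[Section 4.1]{CMT4}, condition \eqref{Lp} implies a uniform Kato bound, hence uniform volume doubling, as well as
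\begin{equation}\label{smallLp}
R^{2p}\fint_{B(x,R)}\Ric_-^p\di\vol\le CR^{2p-N}\qquad(R<D).
\end{equation}
Along a subsequence, the normalized volumes converge to a doubling measure $\meas$ on $X$.

Fix $o_\ell\in M_\ell$ converging to $o\in X$. Along a geodesic from $o_\ell$, before the cut locus, let $J(t)=t^{N-1}j(t)$ be the volume density in polar coordinates, and let $\psi=(j'/j)_+$. The estimate of \cite[Lemma 2.2]{PW} reads $\int_0^t\psi^{2p}J\le C\int_0^t\Ric_-^pJ$. Integrate $(j^{1/2p})'\le\psi j^{1/2p}$ over $[t/2,t]$ and use H\"older's inequality to get
\[
J(t)\le CJ(t/2)+Ct^{2p-1}\int_0^t\Ric_-^p\,J .
\]
Let $Z_\ell$ be the set of midpoints of geodesics from $o_\ell$ of length at most $R$. Integrating over directions and over $t$ gives
\[
\vol(B(o_\ell,R))\le C\,\vol(Z_\ell)+CR^{2p}\int_{B(o_\ell,R)}\Ric_-^p\di\vol .
\]
For a fixed small $R$, the last term can be absorbed thanks to \eqref{smallLp}. By doubling, $\vol(Z_\ell)\ge c\,\vol(M_\ell)$. The limit points of the sets $Z_\ell$ thus form a compact set of positive $\meas$-measure. Apart from $o$, which is not an atom, this set lies in the geodesic frame. This contradicts Lemma \ref{porous}. \qed

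\section{Proof of Theorem \ref{C}}\label{S5}

We work on a complete three-manifold with $\kk_t\le f(t)$. In harmonic coordinates, we first replace the metric by one that is uniformly close to the Euclidean metric and has curvature bounded in $L^1$. We then show that geodesics separate linearly from any geodesic that has little curvature around it. The letter $C$ denotes absolute constants, $B$ a geodesic ball and $\bB$ a Euclidean ball.

\subsection{Harmonic charts}
A \emph{$\delta$-chart} is a harmonic map $x\colon B(o,100)\to\R^3$ with $x(o)=0$ which is a diffeomorphism onto its image and satisfies, with $G=(\langle dx^i,dx^j\rangle)$:
\begin{enumerate}[(a)]
\item $\int_0^{10^6}\kk_t\di t/t\le\delta$, and balls of radius $s$ in $B(o,100)$ have volume in $[s^3,10s^3]$;
\item $\|dx\|\le1+\delta$ and $\big||x(a)-x(b)|-d(a,b)\big|\le\delta$ for all $a,b$;
\item $\int_{B(o,100)}\big(|G-I|+|\nabla^2x|^2+|\Delta G|\big)\di\vol\le\delta$.
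\end{enumerate}

\begin{prop}[after \cite{CMT2,CMT3}]\label{chart}
Let $X=\lim M^3_\ell$ be a non-collapsed strong Kato limit. The volumes converge to $\cH^3$. For $\cH^3$-almost every $o=\lim o_\ell$, every $\delta>0$, all small $R$ and then all large $\ell$, the manifold $(M_\ell,R^{-2}g_\ell)$ has a $\delta$-chart at $o_\ell$, with $|x(a)-x(b)|\ge d(a,b)^{3/2}/C$.
\end{prop}

\begin{proof}
Volume convergence holds and almost every point has density one \cite{CMT1,CMT3}. At such a point, all balls contained in the rescaled ball $B(o_\ell,10^4)$ are, at their own scale, as close as we wish to Euclidean balls in the measured Gromov--Hausdorff sense. This is the Reifenberg property behind \cite[Theorem C and Corollary D]{CMT3}. So (a) holds, and \cite[Section 3]{CMT2}, which extends to complete manifolds by \cite{CMT3}, gives a harmonic map $x$ on $B(o_\ell,10^3)$ with (b) and with $\int|G-I|$ small. For a unit vector $\xi$, Bochner's formula yields
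\begin{equation}\label{bochner}
2\Ric_--\tfrac12\Delta G(\xi,\xi)\ge|\nabla^2(\xi\cdot x)|^2 .
\end{equation}
Integrating against a cut-off function with bounded Laplacian \cite{CMT3} gives (c).

The lower bound is that of \cite[Theorem 5.19]{CMT2}, which follows \cite{CJN}. It only needs the Reifenberg property, as we recall. Fix small absolute constants $\theta\ll\lambda$. Suppose that a linear image of $x$ is a $\theta s$-isometry on a ball of radius $s$. By compactness, it is close to a Euclidean harmonic map, whose Hessian on the half ball is $O(\theta/s)$. So after a linear correction of size $O(\theta)$, it is a $\theta\lambda s$-isometry on the concentric ball of radius $\lambda s$. Iteration gives the bound. Since $3/2<2$, the smooth map $x$ is an injective immersion.
\end{proof}

Fix a $\delta$-chart and identify its domain with its image. Then $G=g^{-1}$, the Lebesgue measure is $\di z=\sqrt{\det G}\di\vol$, and $\Delta=-G^{ij}\partial_i\partial_j$. By (a) and \cite{CMT3}, we have two-sided Gaussian heat kernel bounds and the three-dimensional Sobolev--Poincar\'e inequality, with absolute constants. The resulting Green function bound and mean value inequality give the following. If $\Delta w\le W$ on $B=B(z,2s)$, with $W\ge0$, then for $a\in B(z,s)$,
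\begin{equation}\label{green}
w(a)\le C\fint_B|w|\di\vol+C\int_B\frac{W\di\vol}{d(a,\cdot)},\qquad\text{and}\qquad\int_B\frac{\Ric_-\di\vol}{d(a,\cdot)}\le C\kk_{s^2}.
\end{equation}

\subsection{Smoothing the metric}
Fix a small absolute constant $\eps$, and let $\delta\ll\eps$. Define
\[
\mu=(|\nabla^2x|^2+|\Delta G|)\,\vol\ \text{ on }B(o,100),\qquad\phi(s)=\kk_{s^2}+\eps s^{1/10}.
\]
Since $\kk_t$ is subadditive, $\phi(2s)\le4\phi(s)$. Call $\bB(y,s)$ \emph{heavy} if $\mu(\bB(y,s))\ge s\phi(s)$; this forces $s\le(\delta/\eps)^{10/11}$. Given a small $r_0>0$, put
\[
r(z)=\max\Big\{r_0,\ \sup_{\bB(y,s)\text{ heavy}}\big(s-10^{-3}|z-y|\big)\Big\}.
\]
This function is small and $10^{-3}$-Lipschitz, and $\bB(z,s)$ is not heavy if $s>r(z)$.

\begin{lem}\label{iso}
For $z\in\bB(0,20)$, $r(z)\le s\le10$ and $a,b\in\bB(z,s)$,
\[
\fint_{B(z,s)}|G-I|\di\vol\le C\eps,\qquad\big|d(a,b)-|a-b|\big|\le C\eps^{1/7}s .
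\]
\end{lem}

\begin{proof}
Apply \eqref{green} on $B(z,20)$ to the entries of $\pm(G-I)$, and average over $B(z,s)$. The result is at most
\[
C\delta+C\int\frac{\di\mu(y)}{s+|y-z|}\le C\delta+C\int_0^{100}\phi(t)\frac{\di t}t\le C\eps .
\]
This is where the bound has to be strong.

In the second estimate, the lower bound on $d$ follows from (b), and so does the upper bound when $s\ge1$. We pass from $2s$ to $s$, using only that $\bB(z,2s)\subset B(z,3s)$. Let $q_0=\sup_{|\xi|=1}\big||\xi|_g-1\big|$. Since $G$ is bounded, so is $|\xi|_g\sqrt{\det G}$ for $|\xi|=1$, and therefore
\begin{equation}\label{qq}
q_0\di z\le C|G-I|\di\vol .
\end{equation}
Thus $\int_{\bB(z,2s)}q_0\di z\le C\eps s^3$. For $\theta=\eps^{1/7}$, the balls $B(a,\theta s)$ and $B(b,\theta s)$ have Lebesgue measure at least $\theta^3s^3/2$. Averaging over the Euclidean segments between them, we find one along which $\int q_0\le C\eps\theta^{-6}s$. Hence $d(a,b)\le|a-b|+C\theta s$.
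\end{proof}

\begin{prop}\label{smooth}
There is a smooth metric $\bar g$ on $\bB(0,15)$, with $|\bar g-I|\le C\sqrt\eps$, such that
\[
K=|\Rm_{\bar g}|+|\partial\bar g|^2\qquad\text{and}\qquad q=\sup_{|\xi|=1}\big||\xi|_g-|\xi|_{\bar g}\big|
\]
satisfy, for $z\in\bB(0,12)$ and $r(z)\le s\le1$,
\begin{gather}
\bar g\le(1+C\phi(r))\,g,\qquad K\le C\phi(r)/r^2,\label{R1}\\
\int_{\bB(z,s)}K\di z\le C\mu(\bB(z,Cs)),\qquad\int_{\bB(z,s)}q\di z\le C\Big(\sup_{\bB(z,s)}r\Big)^2\mu(\bB(z,Cs)).\label{R2}
\end{gather}
In particular, $\int_{\bB(z,s)}K\di z\le Cs$ for all $s\le1$.
\end{prop}

\begin{proof}
\textbf{Step 1.} We build a local model at a point $z$. Rescale so that $r(z)=1$, and write $\bB_k=\bB(z,k)$. Let $m$ be the rescaled mass of $\bB_{30}$, so that $m\le C\phi(r(z))$. Let $G_0$ be the mean of $G$ on $B(z,11)\supset\bB_{10}$, and set $H=G-G_0$ and $L=G_0^{ij}\partial_i\partial_j$. Then $|G_0-I|\le C\eps$, and the Sobolev--Poincar\'e inequality gives $\|H\|_{L^4(\bB_{10},\vol)}\le C\sqrt m$.

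Let $\hat H=\chi(|H|)H$, where $\chi$ is smooth, equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$. Then $\int_{\bB_{10}}|\Delta\hat H|\di\vol\le Cm$, and $\di\vol$ is comparable to $\di z$ where $\hat H\ne0$. For $\varphi\in C_c^\infty(\bB_{10})$, freezing the coefficients in $\int\hat H\Delta\varphi\di\vol=\int\varphi\Delta\hat H\di\vol$ gives
\[
\Big|\int\hat H\,L\varphi\di z\Big|\le Cm\|\varphi\|_\infty+C\int|H|^2|\partial^2\varphi|\di z\le Cm\|L\varphi\|_{L^2(\di z)}.
\]
Hence the $L^2(\di z)$-projection $\tilde H$ of $\hat H$ onto $L$-harmonic functions satisfies $\|\hat H-\tilde H\|_{L^2}\le Cm$. The set $\{|H|>1/4\}$ has volume at most $Cm$. With $\tilde G=G_0+\tilde H$, we deduce
\begin{equation}\label{model}
\|\tilde H\|_{C^4(\bB_9)}\le C\sqrt m,\qquad\int_{\bB_9}|G-\tilde G|\di\vol\le Cm .
\end{equation}

The coordinates are harmonic, so $\int G^{ij}\partial_j\varphi\di\vol=0$. Expanding at $G_0$ and using \eqref{model}, we see that
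\[
V^i=\partial_j\big(\tilde H^{ij}-\tfrac12G_0^{ij}\operatorname{tr}(G_0^{-1}\tilde H)\big)
\]
satisfies $|\int V^i\varphi\di z|\le Cm\|\varphi\|_{C^1}$ for $\varphi\in C_c^\infty(\bB_9)$. As $V$ is $L$-harmonic, $\|V\|_{C^1(\bB_8)}\le Cm$. The linearized Ricci tensor of $\tilde G^{-1}$ is a combination of $L\tilde H=0$ and $\partial V$, and the other terms are quadratic in $\tilde H$. In dimension three the Ricci tensor determines the curvature, so $|\Rm_{\tilde G^{-1}}|\le Cm$ on $\bB_8$.

Finally, by \eqref{bochner}, $w=(G-\tilde G)(\xi,\xi)$ satisfies $\Delta w\le C\Ric_-+C\sqrt m\,|H|$. By \eqref{green}, \eqref{model} and the Cauchy--Schwarz inequality, $G\le\tilde G+C\phi(r(z))I$ on $\bB_3$.

\textbf{Step 2.} We glue the models. Cover $\bB(0,15)$ by balls $\bB(z_i,r(z_i))$ whose concentric fifths are disjoint. Take a Whitney partition of unity $\chi_i$ subordinate to the doubled balls, and set $\bar g^{-1}=\sum\chi_i\tilde G_i$.

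Work at scale $r(z)$ near a point $z$, and put $m(z)=\mu(\bB(z,100r(z)))/r(z)\le C\phi(r(z))$. By \eqref{model}, two models active at $z$ differ by $O(m(z))$ in $L^1$. Moreover, $L_i(\tilde G_i-\tilde G_j)=(L_j-L_i)\tilde G_j$ is $O(m(z))$ in $C^1$, both factors being $O(\sqrt{m(z)})$. By interior estimates, the two models differ by $O(m(z))$ in $C^2$. Returning to the original scale, we obtain \eqref{R1} and, arguing as for \eqref{qq},
\[
K(z)\le Cm(z)/r(z)^2,\qquad\int_{\bB(z,r(z))}q\di z\le Cr(z)^3m(z).
\]
Since $r$ varies by at most ten percent on $\bB(z,100r(z))$, Fubini's theorem gives \eqref{R2}.
\end{proof}

\subsection{Nearby geodesics separate linearly}
A \emph{$\zeta$-segment} is a curve $\gamma\colon[0,1]\to\bB(0,10)$ of constant $g$-speed $L\in[1/2,2]$ with $d(\gamma(0),\gamma(1))\ge L-\zeta$. Write $\hat t=\min(t,1-t)$. Let $\lambda$ be the sum of $\hat t^{-5/6}\di t$ and of the Dirac masses at $0$ and $1$, and set
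\[
\cM(\gamma,s)=s^{-3}\int_{[0,1]}\mu(\bB(\gamma(t),s))\di\lambda(t).
\]

\begin{prop}\label{key}
There are absolute constants $c,\delta>0$, and for each $\eta>0$ a number $\zeta=\zeta(\eta,f)>0$, such that the following holds in any $\delta$-chart. Let $\gamma,\gamma'$ be $\zeta$-segments and $w=\gamma'-\gamma$. If $|w|\le\eta$, and $\cM(\gamma,s)\le c$ for all $s\ge\eta$, then
\[
|w(t)-(1-t)w(0)-tw(1)|\le10^{-5}\eta\qquad\text{for all }t\in[0,1].
\]
\end{prop}

\begin{proof}
We choose small constants in the order $\eps,\kappa,c,\eta_0,\delta$. Take $r_0$ with $f(r_0^2)+r_0^{1/10}\le\min(\eta,\eta_0)^3$, and $\zeta=\min(\delta,\eps r_0)$. By (b), $\zeta$-segments are $C\sqrt\delta$-close to affine maps, which settles the case $\eta\ge\eta_0$. Let $\eta<\eta_0$. We write $o(1)$ for quantities that tend to zero with $(c,\eta_0)$, for fixed $\eps$ and $\kappa$. Fix the time $t_*$ at which the conclusion is to be proved. As $|w|\le\eta$, every estimate below for $\gamma$ holds for $\gamma'$ too.

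\textbf{Step 1.} We collect consequences of the hypothesis. Let $\mu_t=\mu(\bB(\gamma(t),C\eta))$, and let $\mathcal T$ be the $C\eta$-neighbourhood of $\gamma$. Then
\begin{equation}\label{mut}
\mu_0+\mu_1+\int_0^1\mu_t\,\hat t^{-5/6}\di t\le Cc\eta^3,\qquad\mu(\mathcal T)\le Cc\eta^2,
\end{equation}
and $\mu(\bB(\gamma(t),s))\le Ccs^2$ for $\eta\le s\le C$. A heavy ball of radius $s$ that contributes to $r$ on $\mathcal T$ therefore satisfies $\eps s^{11/10}\le Cc(s+\eta)^2$. Near the endpoints, the exponent $2$ improves to $3$. Hence
\begin{equation}\label{rsmall}
s,r\le\eta^{20/11}\ \text{ on }\mathcal T,\qquad r\le\eta^{30/11}\ \text{ within }C\eta\text{ of }\gamma(0)\text{ and }\gamma(1).
\end{equation}
By Lemma \ref{iso},
\begin{equation}\label{chord}
\big||\gamma(t)-\gamma(t')|-L|t-t'|\big|\le C\eps^{1/7}\big(|t-t'|+r(\gamma(t))\big).
\end{equation}
If $r(\gamma(t))>r_0$, there is a heavy ball of radius $s_t\ge r(\gamma(t))/2$ inside $\bB(\gamma(t),1001s_t)$. Apply Vitali's lemma to the latter balls. By \eqref{chord}, $\gamma$ spends a time at most $Cs_i$ in the enlargement of the $i$-th selected ball. So
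\begin{equation}\label{phi}
\int_0^1\phi(r(\gamma(t)))\di t\le\phi(r_0)+C\sum_is_i\phi(s_i)\le\eta^3+C\mu(\mathcal T)=o(\eta^2).
\end{equation}

\textbf{Step 2.} We recall Cartan's development, for the metric $\bar g$. Let $F\colon[0,1]\times[0,\eta]\to\mathcal T$ be Lipschitz with $|\partial_sF|\le C$, and put $\sigma=F(\cdot,0)$ and $\beta=F(\cdot,\eta)$. Let $\Theta_t$ be the parallel transport along $F(t,\cdot)$, and $\Pi_t$ that from $\beta(t)$ to $\beta(0)$ along $\beta$. Define $P$ by $\nabla_sP=-\partial_sF$ and $P(t,0)=0$, so that $|P|\le Cs$. In the Euclidean space $(T_{\beta(0)}\R^3,\bar g)$, set
\[
Z(t)=\Pi_t\Theta_t\dot\sigma(t),\qquad Y(t)=\int_0^t\Pi\dot\beta+\Pi_tP(t,\eta).
\]
The field $U=\partial_tF+\nabla_tP$ satisfies $U(t,0)=\dot\sigma$, $\Pi_tU(t,\eta)=\dot Y$ and $\nabla_sU=\Rm(\partial_sF,\partial_tF)P$. Therefore, first for smooth $F$ and then by approximation,
\begin{equation}\label{cartan}
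\int_0^1|\dot Y-Z|\di t\le C\iint K(F)\,|\partial_tF|\,s\di s\di t .
\end{equation}
In coordinates the Christoffel symbols are $O(\sqrt K)$, so
\begin{equation}\label{christ}
|\Theta_t-I|\le C\int_0^\eta\!\sqrt{K(F)}\di s,\qquad|\beta(t)+P(t,\eta)-\sigma(t)|\le C\int_0^\eta\! s\sqrt{K(F)}\di s .
\end{equation}

We use random maps $F$, all with the same upper curve $\beta=\gamma+\eta v_0$, where $v_0$ is uniform in $\bB(0,1)$. For a curve $\sigma$ with $|\dot\sigma|\le C$ and $|\sigma-\gamma|\le C\eta$, take
\begin{equation}\label{ribbon}
F(t,s)=\sigma(t)+(2s/\eta-1)_+\big(\beta(t)-\sigma(t)\big)+\min(s,\eta-s)\,O(t,s)v .
\end{equation}
Here $O(t,s)\in SO(3)$ satisfies $|\nabla O|\le C/s$, and $v$ is uniform in $\bB(e_1,1/10)$, drawn afresh for each curve. Then $|\nabla F|\le C$. For $s\le\eta/2$, given the other variables, $F(t,s)$ has density at most $Cs^{-3}$ in a ball of radius $Cs$. For $s\ge\eta/2$, it has conditional density at most $C(\eta-s)^{-3}$ in $\bB(\beta(t),C(\eta-s))$, hence density at most $C\eta^{-3}$ after averaging over $v_0$. By Proposition \ref{smooth},
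\begin{equation}\label{EK}
\E\,K(F(t,s))\le C\min(\mu_ts^{-3},s^{-2}).
\end{equation}

\textbf{Step 3.} We develop $\sigma=\gamma$, choosing $O$ so that $F$ leaves $\gamma$ transversally. Let $\xi(t,s)$ be the unit direction of the chord of $\gamma$ over $[t-\varrho,t+\varrho]\cap[0,1]$, where $\varrho=s+r(\gamma(t))$. By \eqref{chord}, $|\nabla\xi|\le C/s$.

There is a field $O$ with $Oe_3=\xi$ and $|\nabla O|\le C/s$. Indeed, first lift the path $\xi(\cdot,\eta)$ to $SO(3)$. Let $s_j=\alpha^j\eta$, with $\alpha<1$ so close to $1$ that $|\xi(t,s)-\xi(t,s_j)|\le1$ for $s\in[s_{j+1},s_j]$. For such $s$, let $O(t,s)$ be $O(t,s_j)$ followed by the smallest rotation taking $\xi(t,s_j)$ to $\xi(t,s)$. The $t$-derivatives add up to a geometric series.

Let $r(\gamma(t))\le s\le\eta/2$. By \eqref{chord} and the smallness of $\eps$, the points $\gamma(t')$ with $|t'-t|\le100s$ lie within $s/10$ of the line $\gamma(t)+\R\xi(t,s)$, and the others are at distance at least $10s$ from $\gamma(t)$. So the distance from $F(t,s)$ to the whole curve $\gamma$ lies in $[s/2,2s]$. A point at distance $D$ from $\gamma$ can thus be reached only from a set of parameters $(t,s)$ of area $CD^2$, each time with density at most $CD^{-3}$. For $s\le r(\gamma(t))$ we use \eqref{R1} instead. With \eqref{R2}, \eqref{mut} and \eqref{phi}, we get the main estimate
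\[
\E\iint K(F)\,s\di s\di t\le C\int_{\mathcal T}K\di z+C\int_0^1\phi(r(\gamma))\di t=o(\eta^2).
\]
Also $\E\int_0^1K(\beta)\di t\le Cc$ and $\E\int_0^\eta s\sqrt{K(F)}\di s\le C\sqrt{\eta\mu_t}=o(\eta)$, by \eqref{EK}. By Markov's inequality, there is an event $\mathcal A$ of probability at least $1/2$ on which, for both $\gamma$ and $\gamma'$,
\[
\int|\dot Y-Z|=o(\eta^2),\qquad\int|\dot\Pi|=o(1),\qquad\beta+P(\cdot,\eta)=\gamma+o(\eta)\ \text{ at }0,t_*,1 .
\]
Since $\Pi^{-1}\dot Y=\frac{\di}{\di t}(\beta+P)+\Pi^{-1}\dot\Pi P$ along $s=\eta$, it follows that
\begin{equation}\label{dev}
\gamma(t)-\gamma(0)-\int_0^t\Pi^{-1}Z=\begin{cases}O(\eta)&\text{for all }t,\\ o(\eta)&\text{for }t=t_*,1.\end{cases}
\end{equation}

\textbf{Step 4.} We build a competitor on the event $\mathcal A$, to which expectations are now restricted. Let $\bar Z=\int_0^1Z$, $S=\|Z-\bar Z\|_{L^2}$ and $\theta=\min(1,\eta/S)$. Let $\psi(t)=\kappa\min(\hat t,\eta\hat t^{2/3})$, and let $v_1$ be a new uniform vector in $\bB(0,1)$. Define
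\[
\sigma(t)=\gamma(0)+\int_0^t\Pi^{-1}\big(Z-\theta(Z-\bar Z)\big)+ta+\psi(t)v_1,
\]
with $a\in\R^3$ chosen so that $\sigma(1)=\gamma(1)$. By \eqref{dev} and $\theta S\le\eta$, we have $a=o(\eta)$, $|\sigma-\gamma|\le C\eta$ and $|\dot\sigma|\le C$. Also $\|\dot\psi\|_{L^2}\le C\kappa\eta$. Use \eqref{ribbon} with $O=I$, and mark the resulting objects by the index $\sigma$. Thanks to $v_1$, \eqref{EK} now holds with $s+\psi(t)$ in place of $s$. We derive four estimates.

First, treating $\hat t\ge\eta^3$ and $\hat t\le\eta^3$ separately in \eqref{cartan},
\[
\E\int|\dot Y_\sigma-Z_\sigma|\le C\int\frac{\mu_t\di t}{\kappa\eta\hat t^{2/3}}+C\eta^3\log\frac1{\kappa\eta}=o(\eta^2).
\]

Second, apply \eqref{cartan} to the linear homotopy between the paths $F(0,\cdot)$ and $F_\sigma(0,\cdot)$. Its boundary curves are constant, its transverse derivative is $O(s)$, and it satisfies \eqref{EK} with $\mu_0$. Hence
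\[
\E|P_\sigma(0,\eta)-P(0,\eta)|\le C\mu_0\log(1/\eta)+C\eta^3=o(\eta^2),
\]
and likewise at $t=1$.

Third, for $\hat t\ge\eta^3$, \eqref{christ} and the Cauchy--Schwarz inequality give
\[
\E|\Theta_{\sigma,t}-I|^2\le C\eta^{1/4}\int_0^\eta\frac{\mu_t\,s^{3/4}\di s}{(s+\psi)^3}\le C\kappa^{-5/4}\eta^{-1}\mu_t\,\hat t^{-5/6}.
\]
As $\Theta_\sigma$ is bounded, $\E\|\Theta_\sigma-I\|_{L^2}^2=o(\eta^2)$.

Fourth, let $r_t$ be the supremum of $r$ on $\bB(\gamma(t),C\eta)$. By \eqref{R2}, $\E\,q(\sigma(t))\le C(\kappa\eta)^{-3}\hat t^{-2}r_t^2\mu_t$ for $\hat t\ge\eta^3$. When $\hat t\le\eta$ we have $\mu_t\le Cc\eta^3$. Splitting at $\hat t=\eta$ and using \eqref{mut} and \eqref{rsmall},
\[
\E\int_{\hat t\ge\eta^3}q(\sigma)\di t\le C\kappa^{-3}\big(\eta^{\frac{60}{11}-3}+\eta^{\frac{40}{11}-\frac76}\big)=o(\eta^2).
\]

\textbf{Step 5.} Fix an outcome in $\mathcal A$ for which these four quantities are $o(\eta^2)$, for the competitors of both $\gamma$ and $\gamma'$. The first two estimates give $\int_0^1Z_\sigma=\bar Z+o(\eta^2)$. The third gives
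\[
\|Z_\sigma-\bar Z\|_{L^2}\le(1-\theta)S+C\kappa\eta .
\]
By Lemma \ref{iso} and \eqref{rsmall}, $\sigma(\eta^3)$ and $\sigma(1-\eta^3)$ are at $g$-distance $o(\eta^2)$ from the endpoints. Since $|Z_\sigma|=|\dot\sigma|_{\bar g}$, the fourth estimate gives
\[
L\le d(\gamma(0),\gamma(1))+\zeta\le\|Z_\sigma\|_{L^2}+o(\eta^2).
\]
On the other hand, $|\bar Z|^2+S^2=\int|\dot\gamma|_{\bar g}^2\le L^2+o(\eta^2)$ by \eqref{R1} and \eqref{phi}. Altogether
\[
S^2\le\big((1-\theta)S+C\kappa\eta\big)^2+o(\eta^2).
\]
So $\min(S,\eta)=\theta S\le C\kappa\eta$, that is, $S\le C\kappa\eta$. The same holds for $\gamma'$, with a mean vector $\bar Z'$. By \eqref{dev},
\[
w(t)-w(0)=\big(tI+o(1)\big)(\bar Z'-\bar Z)+O(\kappa\eta)\qquad\text{for }t=t_*,1 .
\]
Taking $t=1$ shows that $\bar Z'-\bar Z=w(1)-w(0)+O(\kappa\eta)$. Taking $t=t_*$ and $\kappa$ small ends the proof.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
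Assume first that $n=3$.

\textbf{Step 1.} We find many geodesics that are \emph{good}, in the sense that $\cM(\gamma,s)\le c$ for all $s>0$. In a $\delta$-chart, fix a unit vector $e$. For $p\in\bB(0,1)$, choose a geodesic $\gamma_p$ from $p$ to $p+e$. If $\cM(\gamma_p,s)\le c$ for all $s\ge|p-p'|$, then Proposition \ref{key} with $\eta=\max|\gamma_{p'}-\gamma_p|$ gives
\begin{equation}\label{sep}
|\gamma_p(t)-\gamma_{p'}(t)|\ge|p-p'|/2\qquad\text{for all }t .
\end{equation}
If $\gamma_p$ is not good, pick $s_p$ with $\cM(\gamma_p,s_p)>c$ and $\cM(\gamma_p,s)\le c$ for $s\ge2s_p$. By Vitali's lemma, these points $p$ are covered by the fivefold enlargements of disjoint balls $\bB(p_i,4s_{p_i})$. By \eqref{sep}, for each $t$ the balls $\bB(\gamma_{p_i}(t),s_{p_i})$ are disjoint. Hence $c\sum s_{p_i}^3\le C\delta$.

After decreasing $\delta$, the good parameters thus have outer measure at least $1$. By \eqref{sep}, the parameter of a good geodesic is a $2$-Lipschitz function of its midpoint. So these midpoints have outer volume at least $1/10$.

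\textbf{Step 2.} We check that one can zoom in at a point $z$ of a good geodesic. There $\mu(\bB(z,s))\le Cs^2$ for all $s$, and no ball centred at $z$ is heavy. As in Lemma \ref{iso}, the matrix $A=(\fint_{B(z,10^4\tau)}G\di\vol)^{-1/2}$ is $C\eps$-close to $I$. For $\tau$ below a threshold depending only on $f$, the map $A(x-z)/\tau$ is a $\delta$-chart for $\tau^{-2}g$. Indeed, (a) is inherited, and the integral in (c) is $O(\sqrt\tau)$ by the Poincar\'e inequality. The first half of (b) follows from \eqref{bochner} and \eqref{green}. The second follows from the argument with Euclidean segments in Lemma \ref{iso}, with $\sqrt\tau$ in place of $\eps$.

\textbf{Step 3.} Let $o$ and $R$ be as in Proposition \ref{chart}, and rescale so that $R=1$. We show that a limit $\gamma$ in $X$ of good geodesics $\gamma_\ell$ does not branch. Along a subsequence, the charts converge to an injective map $x$. Suppose that a geodesic $\gamma'$ agrees with $\gamma$ on an initial interval and then leaves it, and put $w=x\circ\gamma'-x\circ\gamma$. For large $j$, let $t_j$ be the first time at which $|w|=100^{-j}$, and let $\tau_j=t_j-t_{j+1}$. Since $\sum\tau_j<\infty$, there are large $j$ for which $j\tau_j$ is as small as we wish and at most $(j-1)\tau_{j-1}$. Fix one. Then
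\begin{equation}\label{kink}
\begin{gathered}
|w|\le100^{-j-1}\ \text{ up to time }t_j-\tau_j,\qquad|w(t_j)|=100^{-j},\\
|w|\le100^{1-j}\ \text{ up to time }t_j+\tau_j .
\end{gathered}
\end{equation}

Use the chart of Step 2 at $\gamma_\ell(t_j)$, with $\tau=4\tau_j$. Restrict $\gamma_\ell$ to $[b-\tau,b]$, where $b$ is uniform in $[t_j,t_j+\tau_j]$, and reparametrize it by $[0,1]$. Since $\gamma_\ell$ is good, in the new chart the mean of $\cM$ at scale $s/\tau$ is at most
\[
C\,\frac{\tau^3}{s^3}\cdot\frac1{\tau^2}\int_0^1\mu(\bB(\gamma_\ell(t),2s))\di t\le Cc\tau .
\]
There are $O(j)$ dyadic scales $s\in[100^{-j},1]$, and $j\tau$ is small. So for some $b$ we have $\cM\le c$ at all scales above $\eta=3\cdot100^{1-j}/\tau$.

Approximate $\gamma'$ by broken geodesics of $M_\ell$ with constant speed. For large $\ell$ they restrict to $\zeta(\eta,f)$-segments, and Proposition \ref{key} applies. Letting $\ell\to\infty$, we find that $w$ is within $100^{-j-1}$ of an affine map on $[t_j-2\tau_j,t_j]$. Evaluating at $t_j-2\tau_j$, $t_j-\tau_j$ and $t_j$ gives $|w(t_j)|\le7\cdot100^{-j-1}$. This contradicts \eqref{kink}.

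\textbf{Step 4.} Let $\mathcal N$ be the set of midpoints of geodesics of $X$ that do not branch. By Steps 1 and 3 and volume convergence, for almost every $o$ and all small $R$, the set $\mathcal N\cap B(o,2R)$ contains a compact set of measure at least $R^3/10$. Take a $\sigma$-compact subset of $\mathcal N$ that is maximal up to null sets. Almost no point is a density point of its complement, which is therefore negligible. This proves the theorem for $n=3$.

If $n=2$, then $X\times\R$ is a three-dimensional non-collapsed strong Kato limit. Run the same proof with $e$ almost horizontal. The geodesics obtained project to non-constant geodesics of $X$, and these do not branch, since a branch would lift to the product. Fubini's theorem concludes. \qed

\end{document}
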